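\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,amsthm,enumerate}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lspan}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{property}{Property B}
\numberwithin{equation}{section}

\title[Stringlike localised sectors and induction]{Extending stringlike localised sectors by induction of representations}
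\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\A$ be a net of observables in $2+1$ dimensions, with Doplicher--Roberts field net $\F$ and compact gauge group $G$. Naaijkens proved that a stringlike localised representation of $\A$ has a unique stringlike localised extension to $\F$ commuting with $G$, and that every such representation of $\F$ arises in this way. We give a short proof. The extension is the representation induced through the group average, and it satisfies the selection criterion because the causal complement of a spacelike cone is connected. The converse follows from Borchers' Property B. Neither the braiding nor non-abelian cohomology is used. We then check that the correspondence respects the tensor structure, and that it preserves finite statistics in both directions.
\end{abstract}

\maketitle

\section{Introduction}
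Charges in a massive quantum field theory can be localised in cones that extend to spacelike infinity, as Buchholz and Fredenhagen showed~\cite{BF}. In three spacetime dimensions these \emph{BF sectors} may obey braid statistics. Among them are the compactly localised sectors of Doplicher, Haag and Roberts (DHR)~\cite{DHR}, which are degenerate for the braiding. To remove them one replaces the observable net $\A$ by its field net $\F$~\cite{DR90}, from which $\A$ is recovered as the fixed points of a compact group $G$. One then has to know what happens to the other BF sectors.

The main theorem of Naaijkens~\cite{N} answers this question. Every BF representation of $\A$ localised in a cone extends to a BF representation of $\F$ that is localised in the same cone and commutes with $G$, and there is only one such extension~\cite[Theorem 4.3]{N}. Conversely, every localised BF representation of $\F$ that commutes with $G$ is an extension~\cite[Corollary 5.4]{N}. Our aim is a simpler proof of these statements, which are Theorems~\ref{thm:extend} and~\ref{thm:restrict} below.

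The proof in~\cite{N} follows the method of~\cite{DR89,Reh,M99}. The extension is prescribed on charged fields by means of the braiding. One verifies in an algebraic model of the field net that this prescription is well defined, multiplicative and compatible with the adjoint, and then passes to weak and norm closures. For the converse, following~\cite{M05}, charge transporters are corrected so as to become gauge invariant. This requires a copy of $L^2(G)$ in a local field algebra and a theorem of Sutherland on non-abelian cocycles~\cite{Su}.

Two observations make these steps unnecessary. First, let $m:\F\to\A$ be the group average and $\eta$ a BF representation of $\A$. The Stinespring dilation of $\eta\circ m$ is a representation of all of $\F$ from the outset. A unitary that trivialises $\eta$ on a double cone extends canonically to one that trivialises the dilation there, and this extension does not change when the double cone is moved inside a connected region on which $\eta$ is trivialised. That is the selection criterion. Second, the restriction of a representation $\theta$ of $\F$ is a \emph{subrepresentation} of $\theta$ regarded as a representation of $\A$. The selection criterion passes to subrepresentations, so no transporter needs to be corrected.

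The tools are classical. Induction through a conditional expectation is due to Rieffel~\cite{Ri}, and is a case of Stinespring's construction~\cite{St}. Longo and Rehren applied it to nets of subfactors, where they compute the induced representation from the canonical endomorphism and obtain half-localised representations in general~\cite[Section 3]{LRe}. For DHR sectors there is a short construction of the extension from Roberts' cocycles, see~\cite{Ro} and~\cite[Section 2]{CDR}; its adaptation to cones is left open in~\cite{N}. The device of showing that an operator is independent of a double cone by connectedness also comes from that work, cf.~\cite[Lemma 3.2]{CDR}. Restriction to invariant vectors is used for conformal nets and finite groups in~\cite{MS}. What we add is the direct argument for stringlike sectors and compact groups, in Lemmas~\ref{lem:induce} and~\ref{lem:sub}.

\bigskip
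Sections~\ref{sec:bf} and~\ref{sec:field} fix the setting. The theorem is proved in Sections~\ref{sec:extend} and~\ref{sec:restrict}, for arbitrary statistics. Section~\ref{sec:tensor} treats the tensor structure and shows that the theorem also holds within the class of representations with finite statistics, which is the convention of~\cite{N}. We end with some remarks on the hypotheses.

\section{Stringlike localised sectors}
\label{sec:bf}
All regions of Minkowski space $\mathbb{M}^3$ are open, $\sR'$ is the interior of the causal complement of $\sR$, and $\cO$ always denotes a double cone. A \emph{spacelike cone} is a causally complete region $x+K$, where $K=\bigcup_{\lambda>0}\lambda\cO$ and $\cO$ is spacelike to the origin. Thus $K$ is an open convex cone of spacelike vectors. The following lemma contains the geometry that we need.

\begin{lemma}
\label{lem:geom}
Let $\sD=x+K$ be a spacelike cone and $a\in K$. For $t>0$ the closure of $\sD+ta$ lies in $\sD$, and any given double cone is spacelike to $\sD+ta$ for large $t$. The region $\sD'$ is non-empty and connected.
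\end{lemma}
\begin{proof}
Take $x=0$. The inclusion $\overline{K}+K\subset K$ gives the first claim, and also $-K\subset\sD'$. If $B$ is bounded, then $ta-B\subset K$ for large $t$, since $K$ is an open cone. Hence $B\subset ta-K\subset(\sD+ta)'$. Finally, for $y\in\sD'$ the ray $y-ta$, $t\geq0$, stays in $\sD'$, because $\sD+ta\subset\sD$. It eventually enters the convex set $-K$.
\end{proof}

For a net $\cO\mapsto\B(\cO)$ of von Neumann algebras, $\B(\sR)$ is the $C^*$-algebra generated by the $\B(\cO)$ with $\cO\subset\sR$, and $\B=\B(\mathbb{M}^3)$. Representations are unital.

\begin{definition}
A representation of $\B$ is a \emph{BF representation} if, for every spacelike cone $\sD$, it is unitarily equivalent on $\B(\sD')$ to the defining representation. It is \emph{localised} in a spacelike cone $\sC$ if it equals the defining representation on $\B(\sC')$. We write $\Delta^{\B}(\sC)$ for the category of BF representations localised in $\sC$ and their intertwiners.
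\end{definition}

By Lemma~\ref{lem:geom}, a BF representation is equivalent to the defining one on each $\B(\cO)$. In particular it is \emph{locally normal}, that is, normal on each $\B(\cO)$.

The observable net $\A$ acts irreducibly on the vacuum Hilbert space $\cH_0$, and $\pi_0$ denotes its defining representation. As in~\cite{N}, it is local, $\A(\cO)\neq\mathbb{C}I$, and Haag duality $\A(\sR)'=\A(\sR')''$ holds for double cones and spacelike cones. We also keep the following standing assumption of~\cite{N}, which is a consequence of the spectrum condition~\cite{Bo}.

\begin{property}
If $\sD_1$ and $\sD$ are spacelike cones with $\overline{\sD_1}\subset\sD$, then each non-zero projection in $\A(\sD_1')'$ is the range projection of an isometry in $\A(\sD')'$.
\end{property}

\section{The field net}
\label{sec:field}
As in~\cite{N}, we assume that $\A$ has at most countably many DHR sectors, none of them fermionic, and we let $(\pi,G,\F)$ be its complete normal field net. Here $\cO\mapsto\F(\cO)$ is a net of von Neumann algebras on a Hilbert space $\cH\supset\cH_0$, $\pi$ is a representation of $\A$ on $\cH$ that restricts to $\pi_0$ on $\cH_0$, and $G$ is a strongly compact group of unitaries on $\cH$. Put $\alpha_g=\Ad g$. The following properties are part of the definition and construction of Doplicher and Roberts~\cite[Section 3]{DR90}.
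\begin{enumerate}[(F1)]
\item $G$ fixes $\cH_0$ pointwise and acts on each $\F(\cO)$, with fixed-point algebra $\pi(\A(\cO))$. The subspace $\cH_0$ is cyclic for each $\F(\cO)$.
\item $\pi$ is a countable direct sum of DHR representations, that is, of representations equivalent to $\pi_0$ on $\A(\cO')$ for every $\cO$.
\item $\F$ is local and irreducible. For each $\cO$ and each irreducible unitary matrix representation $k$ of $G$ there are $\psi_1,\dots,\psi_{\dim k}\in\F(\cO)$ with
\[
\psi_i^*\psi_j=\delta_{ij}I,\qquad \sum_i\psi_i\psi_i^*=I,\qquad \alpha_g(\psi_i)=\sum_j k_{ji}(g)\psi_j .
\]
They implement a DHR endomorphism $\gamma_k$ of $\A$ localised in $\cO$, by $\pi(\gamma_k(A))=\sum_i\psi_i\pi(A)\psi_i^*$.
\end{enumerate}
Theorem~\ref{thm:extend} will use only (F1), and Theorem~\ref{thm:restrict} only (F1) and (F2).

Let $P$ be the projection onto $\cH_0$, and put $m(F)=PF|_{\cH_0}$ for $F\in\F$. This map is unital and completely positive, and it satisfies $m\circ\alpha_g=m$ and $m\circ\pi=\id$.

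\begin{lemma}
\label{lem:mean}
The space of $G$-invariant vectors is $\cH_0$. The map $m$ sends $\F(\cO)$ into $\A(\cO)$, hence $\F$ into $\A$. If $\varphi$ is a bounded, locally normal, $G$-invariant functional on $\F$, then $\varphi=\varphi\circ\pi\circ m$.
\end{lemma}
\begin{proof}
For $F\in\F(\cO)$, (F1) gives $\int_G\alpha_g(F)\,dg=\pi(A)$ with $A\in\A(\cO)$. So $\int_G gF\xi\,dg=A\xi\in\cH_0$ for $\xi\in\cH_0$. By cyclicity $\int_G g\,dg=P$, and therefore $A=m(F)$. A normal functional can be taken inside the integral, which gives the last claim on each $\F(\cO)$, and so on $\F$.
\end{proof}

\begin{definition}
\label{def:ext}
A representation $\theta$ of $\F$ on $\cH$ is \emph{equivariant} if $\theta\circ\alpha_g=\alpha_g\circ\theta$ for all $g\in G$. In that case $\theta(\pi(\A))$ commutes with $G$, hence with $P$. We call $\eta(A)=\theta(\pi(A))|_{\cH_0}$ the \emph{restriction} of $\theta$, and $\theta$ an \emph{extension} of $\eta$.
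\end{definition}

In~\cite{N} extensions are defined by means of an auxiliary algebra. We check at the end of the next section that the two notions agree.

\section{Extension to the field net}
\label{sec:extend}
Let $\eta\in\Delta^{\A}(\sC)$. The map $\eta\circ m$ is unital and completely positive. By Stinespring's theorem~\cite{St} there is a representation $\sigma$ of $\F$ on a Hilbert space $\cK\supset\cH_0$, for which $\cH_0$ is cyclic, such that
\begin{equation}
\label{eq:stine}
\langle\xi,\sigma(F)\xi'\rangle=\langle\xi,\eta(m(F))\xi'\rangle,\qquad F\in\F,\quad\xi,\xi'\in\cH_0 .
\end{equation}

\begin{lemma}
\label{lem:induce}
Let $\sD$ be a spacelike cone and $u$ a unitary on $\cH_0$ with $\Ad u\circ\eta=\id$ on $\A(\sD')$. Then $u$ extends to a unitary $W:\cK\to\cH$ with $\Ad W\circ\sigma=\id$ on $\F(\sD')$. In particular, $\sigma$ is a BF representation.
\end{lemma}
\begin{proof}
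First let $\cO$ be any double cone and $v$ any unitary with $\Ad v\circ\eta=\id$ on $\A(\cO)$. For $X,Y\in\F(\cO)$ and $\xi,\xi'\in\cH_0$ we have $m(X^*Y)\in\A(\cO)$, so
\[
\langle\sigma(X)\xi,\sigma(Y)\xi'\rangle=\langle v\xi,m(X^*Y)v\xi'\rangle=\langle Xv\xi,Yv\xi'\rangle .
\]
Hence
\[
W(\cO,v):\ \sigma(X)\xi\longmapsto Xv\xi
\]
defines an isometry on the closed span $\cK_{\cO}$ of $\sigma(\F(\cO))\cH_0$. It extends $v$, it intertwines $\sigma(X)$ with $X$ for $X\in\F(\cO)$, and by (F1) it maps onto $\cH$.

If $\cO_1\subset\cO$, the isometry $W(\cO,v)$ extends $W(\cO_1,v)$, which is already onto. Therefore
\begin{equation}
\label{eq:nested}
\cK_{\cO_1}=\cK_{\cO}\qquad\text{and}\qquad W(\cO_1,v)=W(\cO,v).
\end{equation}
Every $\cO$ admits some $v$, and the double cones are directed. So all the spaces $\cK_{\cO}$ coincide, and since their union is dense they equal $\cK$.

Now take $v=u$. For $y\in\sD'$ put $W_y=W(\cO,u)$, where $y\in\cO\subset\sD'$. Any two such double cones contain a third, so by~\eqref{eq:nested} the choice of $\cO$ does not matter. The function $y\mapsto W_y$ is thus locally constant, and $\sD'$ is connected. Its constant value is the required $W$.
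\end{proof}

\begin{theorem}
\label{thm:extend}
Each $\eta\in\Delta^{\A}(\sC)$ has a unique equivariant extension $\widehat\eta\in\Delta^{\F}(\sC)$. More generally, two locally normal equivariant extensions of $\eta$ coincide if both act trivially on some $\F(\cO_0)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:induce} with $\sD=\sC$ and $u=I$, and put $\theta=\Ad W\circ\sigma$. Then $\theta\in\Delta^{\F}(\sC)$. As $W$ is the identity on $\cH_0$, equation~\eqref{eq:stine} holds with $\theta$ in place of $\sigma$. Choose $\cO_0\subset\sC'$. Since $\theta$ acts trivially on $\F(\cO_0)$,
\begin{equation}
\label{eq:formula}
\langle X\xi,\theta(F)Y\xi'\rangle=\langle\xi,\eta(m(X^*FY))\xi'\rangle
\end{equation}
for $F\in\F$, $X,Y\in\F(\cO_0)$ and $\xi,\xi'\in\cH_0$. The vectors $X\xi$ are total in $\cH$. Apply $\alpha_g$ to each of $X$, $F$ and $Y$. The right hand side is unchanged, and $\alpha_g(X)\xi=gX\xi$, so $g^*\theta(\alpha_g(F))g=\theta(F)$. Thus $\theta$ is equivariant. Taking $X=Y=I$ and $F=\pi(A)$ shows that it extends $\eta$.

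Now let $\theta$ be any locally normal equivariant extension that acts trivially on some $\F(\cO_0)$. The functional $\langle\xi,\theta(\cdot)\xi'\rangle$ is $G$-invariant, so by Lemma~\ref{lem:mean} it equals $\langle\xi,\eta(m(\cdot))\xi'\rangle$. Hence~\eqref{eq:formula} holds, and this determines $\theta$.
\end{proof}

It remains to compare Definition~\ref{def:ext} with the formulation in~\cite{N}. For a spacelike cone $\sD$, restriction to $\cH_0$ maps $\F(\sD)'\cap G'$ into $\A(\sD)'=\A(\sD')''$, and it is injective by (F1). The von Neumann subalgebra $\pi(\A(\sD'))''$ is already mapped onto $\A(\sD')''$. So restriction is an isomorphism
\begin{equation}
\label{eq:lift}
\F(\sD)'\cap G'=\pi(\A(\sD'))''\longrightarrow\A(\sD')'' .
\end{equation}
Fix an auxiliary spacelike cone $\sS$ and write $\sS_x=\sS+x$. Any two of these translates contain a third. Call a spacelike cone \emph{admissible} if it lies in some $\sS_x'$; as in~\cite{N}, $\sS$ is chosen so that $\sC$ is admissible. The auxiliary algebra $\B^{\sS}$ of a net $\B$ is the norm closure of $\bigcup_x\B(\sS_x')''$. The inverses of~\eqref{eq:lift} for $\sD=\sS_x$ combine to an embedding $\pi^{\sS}:\A^{\sS}\to\F^{\sS}$. This is the unique extension of $\pi$ that is normal on each $\A(\sS_x')''$. In~\cite{N}, $\theta$ is said to extend $\eta$ if
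\begin{equation}
\label{eq:aux}
\theta\circ\pi=\pi^{\sS}\circ\eta .
\end{equation}
This clearly implies that $\theta$ restricts to $\eta$. Conversely, let $A\in\A(\cO)$ and choose $x$ with $\sC\cup\cO\subset\sS_x'$. Then $\widehat\eta(\pi(A))$ commutes with $G$ and with $\widehat\eta(\F(\sS_x))=\F(\sS_x)$, and it restricts to $\eta(A)$. So $\widehat\eta$ satisfies~\eqref{eq:aux}. Finally, two admissible cones are spacelike to a common double cone. Hence $\widehat\eta$ is the only equivariant BF extension localised in any admissible cone.

\section{Restriction to the observable algebra}
\label{sec:restrict}
For the converse we adapt the usual argument by which Property B provides direct sums and subobjects~\cite{DHR,BF}.

\begin{lemma}
\label{lem:sub}
If $\theta$ is a BF representation of $\F$, then every non-zero subrepresentation $\zeta$ of $\theta\circ\pi$ is a BF representation of $\A$.
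\end{lemma}
\begin{proof}
Given a spacelike cone $\sD$, choose spacelike cones with $\overline{\sD_0}\subset\sD_1$ and $\overline{\sD_1}\subset\sD$. By locality $\A(\sD_0')'$ contains a projection $E\neq0,I$. Property B, applied to $E$ and $I-E$, gives isometries $s_1,s_2\in\A(\sD_1')'$ with orthogonal ranges. The isometries $s_2^ns_1$, $n\geq0$, then have mutually orthogonal ranges, so on $\A(\sD_1')$ they embed $\bigoplus_{n\geq0}\pi_0$ into $\pi_0$. Thus, as representations of $\A(\sD_1')$,
\[
\zeta\ \prec\ \theta\circ\pi\ \cong\ \pi\ \prec\ \bigoplus_{n\geq0}\pi_0\ \prec\ \pi_0 .
\]
Here $\prec$ means equivalence to a subrepresentation, the second step is the selection criterion for $\theta$, and the third is (F2) with $\cO\subset\sD_1$.

So there is an isometry $t$ with $t\zeta(A)=At$ for $A\in\A(\sD_1')$. The projection $tt^*\in\A(\sD_1')'$ is non-zero. By Property B it equals $ww^*$ for an isometry $w\in\A(\sD')'$. Then $w^*t$ is unitary and intertwines $\zeta$ with $\pi_0$ on $\A(\sD')$.
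\end{proof}

\begin{theorem}
\label{thm:restrict}
Let $\theta\in\Delta^{\F}(\sC)$ be equivariant. Then its restriction $\eta$ lies in $\Delta^{\A}(\sC)$, and $\theta=\widehat\eta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sub}, $\eta$ is a BF representation. It is localised in $\sC$ because $\theta$ is, and $\theta=\widehat\eta$ by the uniqueness in Theorem~\ref{thm:extend}.
\end{proof}

\section{Tensor structure and finite statistics}
\label{sec:tensor}
We now have a bijection between the objects of $\Delta^{\A}(\sC)$ and the equivariant objects of $\Delta^{\F}(\sC)$. In this section we show that it is compatible with the structure of these categories.

The tensor structure of $\Delta^{\F}(\sC)$ rests on Haag duality of $\F$ for spacelike cones. We repeat the argument from~\cite{N}. A \emph{multiplet of type $k$} is a family of operators or vectors that transforms like the $\psi_i$ in (F3). For a multiplet of operators $X_i$,
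\begin{equation}
\label{eq:mult}
B=\sum_iX_i\psi_i^*\ \text{ commutes with $G$,}\qquad X_i=B\psi_i .
\end{equation}
If $X_i\in\F(\sD)'$, take the $\psi_i$ in $\F(\sD')$. Then $B\in\pi(\A(\sD'))''$ by~\eqref{eq:lift}, so $X_i\in\F(\sD')''$. By the Peter--Weyl theorem the multiplets span a weakly dense subspace of $\F(\sD)'$. With locality this gives $\F(\sD)'=\F(\sD')''$.

The definitions of~\cite[Section 4]{BF} and~\cite{FG} therefore apply to both $\B=\A$ and $\B=\F$. A BF representation $\eta$ localised in an admissible cone extends uniquely to an endomorphism $\eta^{\sS}$ of $\B^{\sS}$ that is normal on each $\B(\sS_x')''$. Intertwiners between such representations lie in $\B^{\sS}$. The tensor product and braiding are
\begin{gather*}
\eta_1\otimes\eta_2=\eta_1^{\sS}\circ\eta_2,\qquad T_1\otimes T_2=T_1\eta_1^{\sS}(T_2),\\
\varepsilon_{\eta_1,\eta_2}=\eta_2^{\sS}(V_1^*)V_2^*V_1\eta_1^{\sS}(V_2).
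\end{gather*}
Here $T_i$ has source $\eta_i$, and the unitaries $V_i$ transport the $\eta_i$ to two mutually spacelike admissible cones in a fixed order.

\begin{prop}
\label{prop:functor}
The maps $\Phi(\eta)=\widehat\eta$ and $\Phi(T)=\pi^{\sS}(T)$ define a strict braided tensor $*$-functor. It is an isomorphism of $\Delta^{\A}(\sC)$ onto the subcategory of equivariant objects and $G$-invariant intertwiners of $\Delta^{\F}(\sC)$.
\end{prop}
\begin{proof}
Let $\eta_1,\eta_2$ be localised in cones inside $\sS_x'$, and let $T\in\Hom(\eta_1,\eta_2)$. Then $T\in\A(\sS_x)'$, so $\pi^{\sS}(T)$ commutes with $\F(\sS_x)$. Use~\eqref{eq:formula} with $\cO_0\subset\sS_x$:
\begin{align*}
\langle X\xi,\widehat\eta_2(F)\pi^{\sS}(T)Y\xi'\rangle
&=\langle\xi,\eta_2(m(X^*FY))T\xi'\rangle\\
&=\langle T^*\xi,\eta_1(m(X^*FY))\xi'\rangle
=\langle X\xi,\pi^{\sS}(T)\widehat\eta_1(F)Y\xi'\rangle .
\end{align*}
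Hence $\pi^{\sS}(T)\in\Hom(\widehat\eta_1,\widehat\eta_2)$. Conversely, an invariant element of this space lies in $\F(\sS_x)'\cap G'$. By~\eqref{eq:lift} it is the image of its restriction to $\cH_0$, which intertwines $\eta_1$ and $\eta_2$.

By normality, \eqref{eq:aux} gives $\widehat\eta^{\,\sS}\circ\pi^{\sS}=\pi^{\sS}\circ\eta^{\sS}$, and $\widehat\eta^{\,\sS}$ commutes with $\alpha_g$. For $\eta_1,\eta_2\in\Delta^{\A}(\sC)$ it follows that $\widehat\eta_1\otimes\widehat\eta_2$ is an equivariant extension of $\eta_1\otimes\eta_2$ localised in $\sC$. By uniqueness it is $\Phi(\eta_1\otimes\eta_2)$. Applying $\pi^{\sS}$ to the formulas for $T_1\otimes T_2$ and $\varepsilon_{\eta_1,\eta_2}$ shows that these are preserved too. Theorems~\ref{thm:extend} and~\ref{thm:restrict} give the bijection on objects.
\end{proof}

An object $\theta$ has \emph{finite statistics} if it has a conjugate. This is an object $\overline\theta$ with intertwiners $R\in\Hom(\iota,\overline\theta\otimes\theta)$ and $\overline R\in\Hom(\iota,\theta\otimes\overline\theta)$, where $\iota$ is the tensor unit, such that
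\[
\overline R^*\theta^{\sS}(R)=I=R^*\overline\theta^{\sS}(\overline R).
\]
We use the following facts about tensor $C^*$-categories with irreducible unit~\cite{LRo}. Spaces of intertwiners between objects with conjugates are finite-dimensional. The pair $R,\overline R$ can be chosen \emph{standard}, meaning that
\begin{equation}
\label{eq:standard}
R^*\overline\theta^{\sS}(T)R=\overline R^*T\overline R,\qquad T\in\End(\theta),
\end{equation}
and then the dimension is given by $d(\theta)I=R^*R$. For two standard conjugates $(\overline\theta,R,\overline R)$ and $(\overline\theta_1,R_1,\overline R_1)$ there is a unitary $v\in\Hom(\overline\theta,\overline\theta_1)$ with $R_1=vR$ and $\overline R_1=\theta^{\sS}(v)\overline R$. It is unique, since the conjugate equations force $v=R^*\overline\theta^{\sS}(\overline R_1)$.

\begin{prop}
\label{prop:dim}
An object $\eta\in\Delta^{\A}(\sC)$ has finite statistics if and only if $\widehat\eta$ has, and in that case $d(\widehat\eta)=d(\eta)$.
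\end{prop}
\begin{proof}
Write $\theta=\widehat\eta$. The functor $\Phi$ sends a standard conjugate of $\eta$ to a conjugate of $\theta$. For this conjugate, both sides of~\eqref{eq:standard} are scalar-valued $G$-invariant functionals of $T$. They agree on invariant $T$ by Proposition~\ref{prop:functor}, hence on all $T$ by averaging. So the conjugate is standard and $d(\theta)=d(\eta)$.

Conversely, let $(\sigma,R,\overline R)$ be a standard conjugate of $\theta$ in $\Delta^{\F}(\sC)$. Since $\theta$ is equivariant, $(\alpha_g\circ\sigma\circ\alpha_g^{-1},\alpha_g(R),\alpha_g(\overline R))$ is another one. Let $v(g)=R^*\sigma^{\sS}(\alpha_g(\overline R))$ be the unitary that relates them. It is strongly continuous in $g$, and its uniqueness gives $v(gh)=\alpha_g(v(h))v(g)$. Therefore $V(g)=v(g)^*g$ is a continuous unitary representation of $G$ with $\Ad V(g)\circ\sigma=\sigma\circ\alpha_g$.

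The space $\cK_0$ of $V$-invariant vectors is cyclic for $\sigma(\F)$. Indeed, let $e_i$ be a multiplet of vectors for $V$, and take $\psi_i$ of the complex conjugate type. Then $e=\sum_i\sigma(\psi_i)e_i$ lies in $\cK_0$, and $e_i=\sigma(\psi_i^*)e$. In particular, $\cK_0$ carries a non-zero subrepresentation of $\sigma\circ\pi$. By Lemma~\ref{lem:sub}, a unitary $t:\cK_0\to\cH_0$ transforms it into some $\zeta\in\Delta^{\A}(\sC)$. By Lemma~\ref{lem:mean},
\[
\langle e,\sigma(F)e'\rangle=\langle te,\zeta(m(F))te'\rangle=\langle te,\widehat\zeta(F)te'\rangle,\qquad e,e'\in\cK_0 .
\]
Hence $w:\sigma(F)e\mapsto\widehat\zeta(F)te$ is a unitary in $\Hom(\sigma,\widehat\zeta)$. It satisfies $wV(g)=gw$, that is, $\alpha_g(w)=wv(g)^*$. Consequently $(\widehat\zeta,wR,\theta^{\sS}(w)\overline R)$ is a conjugate of $\theta$ whose two intertwiners are $G$-invariant. By Proposition~\ref{prop:functor} it is the image of a conjugate of $\eta$.
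\end{proof}

Thus Theorems~\ref{thm:extend} and~\ref{thm:restrict} remain true if all representations are required to have finite statistics. We also recover the description of intertwiners in~\cite[Proposition 6.2]{N}. Fix $\cO\subset\sC$, and let $H_k$ be the span of the $\psi_i$ in (F3).

\begin{corollary}
\label{cor:hom}
If $\eta_1,\eta_2\in\Delta^{\A}(\sC)$ have finite statistics, then
\[
\Hom(\widehat\eta_1,\widehat\eta_2)=\lspan_{k\in\widehat G}\ \pi^{\sS}\bigl(\Hom(\gamma_k\otimes\eta_1,\eta_2)\bigr)H_k .
\]
\end{corollary}
\begin{proof}
The uniqueness in Theorem~\ref{thm:extend} gives $\widehat\gamma_k=\sum_i\psi_i(\cdot)\psi_i^*$. So each $\psi_i$ intertwines $\widehat\eta_1$ with $\Phi(\gamma_k\otimes\eta_1)$, and the right hand side is contained in the left. The left hand side is a finite-dimensional $G$-space, hence is spanned by multiplets $X_i$. For these, the operator $B$ of~\eqref{eq:mult} is an invariant intertwiner from $\Phi(\gamma_k\otimes\eta_1)$ to $\Phi(\eta_2)$. Now apply Proposition~\ref{prop:functor}.
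\end{proof}

\section{Conclusions and open problems}
The correspondence between BF representations of $\A$ and equivariant BF representations of $\F$ depends on little of the structure of the field net. Existence and uniqueness of the extension need only (F1) and the geometry of Lemma~\ref{lem:geom}. The converse needs (F2) and Property B in addition. Locality of $\F$ enters neither proof. With Definition~\ref{def:ext} as the notion of extension, Theorems~\ref{thm:extend} and~\ref{thm:restrict} therefore also hold when $\A$ has fermionic DHR sectors, a case raised in~\cite[Section 8]{N}. Section~\ref{sec:tensor} does use locality, and we have not worked out a graded version of it.

Corollary~\ref{cor:hom} is the input from which~\cite[Section 6]{N} obtains a full and faithful functor from M\"uger's crossed product~\cite{M00} to the BF representations of $\F$. We have nothing to add to that step. Whether this functor is always essentially surjective when $G$ is infinite is left open in~\cite{N}, and it is not decided here.

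\end{document}
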